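\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newcommand{\ptl}{\partial}
\newcommand{\Res}{{\rm Res}\,}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\begin{document}
\hfill Claude. Autonomous unpublished manuscript\\
\noindent
{\Large {\bf Polynomial tau-functions of the MKP hierarchy directly from the bilinear identity}}
\vskip 9 mm

\section{Introduction}
Sato \cite{S} showed that a solution of the KP hierarchy is encoded in one function $\tau(t_1,t_2,\ldots)$, and that every Schur polynomial is such a tau-function. The equations on $\tau$ were collected into a single bilinear identity in \cite{DJKM}. Jimbo and Miwa \cite{JM} extended this identity to sequences $(\tau_n)_{n\in\Z}$, which gave the modified KP (MKP) hierarchy, and Dickey \cite{D} later defined that hierarchy by Lax equations.

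Kac and van de Leur found all polynomial solutions (\cite{KL1}, Theorem 16). The polynomial KP tau-functions are the Jacobi--Trudi determinants in which each row has its own shift of the variables, and in the MKP case $\tau_{n+1}$ arises from $\tau_n$ by inserting a row. The main purpose of the present paper is to give a simpler proof of this theorem.

The original proof compares the dimension of a family of determinants with that of a Schubert cell, and concludes by Nagata's lemma. The same authors shortened the KP part in \cite{KL2}, and there are variants in \cite{KRL} and \cite{KL3}. All these proofs use the boson-fermion correspondence, the theorem of Kac and Peterson \cite{KP} that the solutions of the bilinear identity form a $GL_\infty$-orbit, and the Bruhat decomposition of that orbit. The bilinear identity itself is solved inside the quoted orbit theorem.

We use none of these three results, and nothing beyond linear algebra in their place. The idea is to read the identity as a linear differential equation $DK=0$ in the variable $t_1$. Its first factor gives an operator $D$ of some order $N$, and its second factor gives a family $K$ of solutions. The operator has at most $N$ independent solutions, while the family contains at least $N$. So the family spans the kernel, and $\tau$ turns out to be the Wronskian of this kernel.

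After fixing notation in Section \ref{S2}, we carry out this argument in Section \ref{S3} and deduce the classification for KP and MKP in Section \ref{S4} (Theorem \ref{main}). Section \ref{S5} obtains from it, in a few lines, the classification for $n$-KdV (\cite{KL1}, Theorem 19). Section \ref{S6} is independent of Sections \ref{S3}--\ref{S5}. It gives a self-contained proof of the other result in the title of \cite{KL1}, the equivalence of the Jimbo--Miwa and Dickey formulations (\cite{KL1}, Theorem 3). The eigenfunction formulations of \cite{KL1} are neither used nor treated here.

Wronskian solutions of KP and their dressing operators of finite order are classical, see \cite{FN}, \cite{OSTT}, \cite{Dbook}, \cite{HL}. In particular, formula (\ref{DW}) below is well known. An elementary route to the Wronskian formula for polynomial tau-functions, starting from bi-Hamiltonian geometry, was given in \cite{FMPZ}. The observation that a linear combination of elementary Schur polynomials is a multiple of a single shifted one comes from \cite{KL1}. What we have not found in the literature is the use of the kernel $K$ and the dimension count to solve the bilinear identity.

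\section{The bosonic formulation of MKP}
\label{S2}
Let $t=(t_1,t_2,\ldots)$ and $y=(y_1,y_2,\ldots)$. We write $\ptl=\ptl/\ptl t_1$, $t\cdot z=\sum_{i\ge1}t_iz^i$ and $[u]=(u,u^2/2,u^3/3,\ldots)$. The symbol $\Res(\cdots)dz$ extracts the coefficient of $z^{-1}$. For $m\ge0$ put
\[
\langle\sigma,\tau\rangle_m=\Res z^m\sigma(t-[z^{-1}])\,\tau(y+[z^{-1}])\,e^{(t-y)\cdot z}dz .
\]
{\bf The first formulation of the MKP hierarchy:}
\begin{equation}
\label{MKP}
\langle\tau_k,\tau_\ell\rangle_{k-\ell}=0\qquad\mbox{\it for all integers }k\ge\ell .
\end{equation}
All $\tau_k$ are assumed to be non-zero. A non-zero $\tau$ with $\langle\tau,\tau\rangle_0=0$ is a {\it KP tau-function}.

Define the elementary Schur polynomials by $e^{t\cdot z}=\sum_js_j(t)z^j$. Then $\ptl s_j=s_{j-1}$, and $s_j=0$ for $j<0$. Let $H$ be the span over $\C$ of $s_0,s_1,\ldots$. The {\it degree} of a non-zero $q\in H$ is the largest $j$ such that $s_j$ occurs in $q$. From $e^{(t+c)\cdot z}=e^{c\cdot z}e^{t\cdot z}$ we get
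\begin{equation}
\label{add}
q(t+c)=\sum_{j\ge0}s_j(c)\,\ptl^jq(t),\qquad q\in H .
\end{equation}
So $H$ is stable under translations. Every series $1+a_1z+a_2z^2+\cdots$ has the form $e^{c\cdot z}$, so (\ref{add}) also shows that {\it an element of $H$ of degree $M$ is a multiple of $s_M(t+c)$ for a suitable sequence of constants $c$}. Taking $c=\mp[z^{-1}]$ in (\ref{add}) gives $q(t-[z^{-1}])=q-z^{-1}\ptl q$ and $q(t+[z^{-1}])=\sum_jz^{-j}\ptl^jq$. The second of these, together with (\ref{add}), yields
\begin{equation}
\label{rep}
\Res z^{-1}q(y+[z^{-1}])\,e^{(t-y)\cdot z}dz=\sum_{j\ge 0}s_j(t-y)\,(\ptl^jq)(y)=q(t).
\end{equation}

For a subspace $V\subset H$ with basis $q_1,\ldots,q_N$, let
\[
W_V=W(q_1,\ldots,q_N)=\det(\ptl^{j-1}q_i)_{1\le i,j\le N}
\]
be its Wronskian, which is defined up to a non-zero constant factor. We have $W_V\ne0$. Indeed, choose a basis with distinct degrees $M_i$ and set $t_2=t_3=\cdots=0$. Then $q_i$ becomes a polynomial of degree $M_i$ in $t_1$, and the top coefficient of $W_V$ is a non-zero multiple of $\prod_{i<j}(M_i-M_j)$.

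\section{Wronskian formulation of MKP}
\label{S3}
Let $\tau$ be any non-zero polynomial, and let $N\ge1$. Put
\[
K_\tau^N(t,y)=\Res z^{-N}\tau(y+[z^{-1}])\,e^{(t-y)\cdot z}dz .
\]
This is $\tau(y)s_{N-1}(t-y)$ plus a finite combination of the $s_j(t-y)$, $j\ge N$, with coefficients depending only on $y$. Hence $K^N_\tau(\cdot,y)\in H$ for each numerical value of $y$.

If $z^N\tau(t-[z^{-1}])=\sum_{i=0}^Na_i(t)z^i$ has no negative powers of $z$, which is the case for all large $N$, put
\[
D^N_\tau=\sum_{i=0}^Na_i(t)\ptl^i,\qquad\mbox{so that}\qquad D_\tau^Ne^{t\cdot z}=z^N\tau(t-[z^{-1}])e^{t\cdot z}.
\]
The leading coefficient of $D^N_\tau$ is $\tau$. Applying $D^M_\sigma$ under the residue sign, in the variable $t_1$, we obtain
\begin{equation}
\label{key}
\langle\sigma,\tau\rangle_{M-N}=D^M_\sigma K^N_\tau(t,y).
\end{equation}

We first compute $D$ and $K$ for a Wronskian.

\begin{lemma}
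\label{L1}
Let $q=(q_1,\ldots,q_N)^T$ be a basis of $V\subset H$, and let $W=W_V$ be its Wronskian. Then $D^N_W$ is defined, and
\begin{align}
\label{DW}
D_W^Nf&=W(q_1,\ldots,q_N,f),\\
\label{KW}
K_W^N(t,y)&=\det\big(q(y),(\ptl q)(y),\ldots,(\ptl^{N-2}q)(y),q(t)\big).
\end{align}
In particular, $D^N_W$ annihilates $V$, and $K^N_W(\cdot,y)\in V$ for all $y$.
\end{lemma}
{\bf Proof.} Let $f$ be a column of $r$ functions and $g=f-z^{-1}\ptl f$. Then
\[
\det(f,\ptl f,\ldots,\ptl^{r-1}f)=z^{r-1}\det(g,\ptl g,\ldots,\ptl^{r-2}g,f).
\]
To see this, replace $\ptl^if$ by $\ptl^if-z\ptl^{i-1}f=-z\ptl^{i-1}g$ for $i=r-1,\ldots,1$, and move the first column to the end.

For $f=(q_1,\ldots,q_N,e^{t\cdot z})^T$, the column $g$ is $q(t-[z^{-1}])$ followed by $0$. So $W(q_1,\ldots,q_N,e^{t\cdot z})=z^NW(t-[z^{-1}])e^{t\cdot z}$, which is (\ref{DW}).

For $f=q(t+[z^{-1}])$ we have $g=q(t)$. Writing $y$ for $t$, we get
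\[
z^{-N}W(y+[z^{-1}])=\det\big(q(y),\ldots,(\ptl^{N-2}q)(y),\,z^{-1}q(y+[z^{-1}])\big).
\]
Now (\ref{rep}), applied to the last column, gives (\ref{KW}).\hfill$\square$

\medskip
Next come the two opposite bounds.

\begin{lemma}
\label{L2}
(a) A non-zero operator $\sum_{i=0}^Na_i(t)\ptl^i$ with polynomial coefficients has a kernel of dimension at most $N$ in $H$.\\
(b) Let $\tau$ be a non-zero polynomial. If a finite-dimensional subspace $V\subset H$ contains $K^N_\tau(\cdot,y)$ for all $y$, then $\dim V\ge N$.
\end{lemma}
{\bf Proof.} (a) The Wronskian matrix of any $N+1$ elements of the kernel has the null vector $(a_0,\ldots,a_N)$. So their Wronskian vanishes, and they are linearly dependent.

(b) Choose $y$ with $\tau(y)W_V(y)\ne0$, and let $f=K^N_\tau(\cdot,y)\in V$. Then $(\ptl^jf)(y)=0$ for $j<N-1$, and $(\ptl^{N-1}f)(y)=\tau(y)$, so $f\ne0$. Since $W_V(y)\ne0$, a non-zero element of $V$ has a derivative of order less than $\dim V$ that does not vanish at $y$. Thus $N-1<\dim V$.\hfill$\square$

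\begin{proposition}
\label{P}
(a) The polynomial KP tau-functions are exactly the Wronskians $W_V$ of the non-zero finite-dimensional subspaces $V\subset H$.\\
(b) Let $U,V\subset H$ have dimensions $M\ge N\ge1$. Then $\langle W_U,W_V\rangle_{M-N}=0$ if and only if $V\subset U$.
\end{proposition}
{\bf Proof.} (b) By Lemmas \ref{L1} and \ref{L2}(a), the kernel of $D^M_{W_U}$ in $H$ is $U$. So by (\ref{key}) the equation says that all $K^N_{W_V}(\cdot,y)$ lie in $U$. They lie in $V$ by Lemma \ref{L1}, so the equation holds if $V\subset U$. Conversely, if it holds, they lie in $U\cap V$. Then $\dim(U\cap V)\ge N$ by Lemma \ref{L2}(b), that is, $V\subset U$.

(a) Each $W_V$ is a tau-function, by (b) with $U=V$. Conversely, let $\tau$ be a polynomial tau-function. Take $N$ large, and let $V$ be the kernel of $D^N_\tau$ in $H$. By (\ref{key}), $V$ contains all $K^N_\tau(\cdot,y)$, so the two parts of Lemma \ref{L2} give $\dim V=N$.

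Let $W=W_V$. The operator $WD^N_\tau-\tau D^N_W$ has order less than $N$ and annihilates $V$, so it is zero by Lemma \ref{L2}(a). Applying it to $e^{t\cdot z}$, we find that the rational function $r=\tau/W$ satisfies $r(t-[u])=r(t)$. Differentiate in $u$, and then replace $t$ by $t+[u]$. The result is $\sum_ju^{j-1}\ptl r/\ptl t_j=0$, so $r$ is a constant.\hfill$\square$

\begin{example}
{\rm For $\tau=\frac12t_1^2-t_2$ and $N=2$ one finds $D^2_\tau=\tau\ptl^2-t_1\ptl+1$ and $K^2_\tau(t,y)=s_1(y)s_2(t)-s_2(y)s_1(t)$. The family $K^2_\tau(\cdot,y)$ spans $\C s_1+\C s_2$, this space is the kernel of $D^2_\tau$, and $\tau=W(s_1,s_2)$.}
\end{example}

\section{Polynomial solutions of MKP}
\label{S4}
It remains to write Proposition \ref{P} in a basis. Let $\lambda=(\lambda_1\ge\cdots\ge\lambda_k\ge0)$ be a partition, and let $c=(c_1,\ldots,c_k)$, where each $c_i$ is a sequence of complex numbers. Put
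\begin{equation}
\label{JT}
\tau_\lambda(t;c)=\det\big(s_{\lambda_i+j-i}(t+c_i)\big)_{1\le i,j\le k}\, .
\end{equation}
Only the first $\lambda_i+k-i$ terms of $c_i$ enter, and the empty determinant is $1$. Since $s_{\lambda_i+j-i}=\ptl^{k-j}s_{\lambda_i+k-i}$, this determinant is the Wronskian of the space
\[
V(\lambda,c)={\rm span}\,\{s_{\lambda_i+k-i}(t+c_i)\mid 1\le i\le k\}.
\]
Every $k$-dimensional subspace of $H$ has this form: take a basis with strictly decreasing degrees, and write each of its elements as a multiple of some $s_M(t+c_i)$.

If $\lambda_k=0$, the last row of (\ref{JT}) is $(0,\ldots,0,1)$. Hence zero parts, with arbitrary constants attached to them, can be appended or deleted without changing $\tau_\lambda(t;c)$.

\begin{theorem}[\cite{KL1}, Theorem 16]
\label{main}
In this statement, polynomials are taken up to non-zero constant factors.\\
(a) The polynomial KP tau-functions are exactly the $\tau_\lambda(t;c)$, with $\lambda$ and $c$ arbitrary.\\
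(b) A sequence $(\tau_n)_{n\in\Z}$ of non-zero polynomials solves the MKP hierarchy if and only if the following holds for every $n$. One has $\tau_n=\tau_\lambda(t;c)$ for some $\lambda_1\ge\cdots\ge\lambda_k>\lambda_{k+1}=0$ and $c=(c_1,\ldots,c_k)$, and $\tau_{n+1}$ is one of
\begin{itemize}
\item $\tau_{\mu,\lambda_1,\ldots,\lambda_k}(t;d,c_1,\ldots,c_k)$, where $\mu\ge\lambda_1$;
\item $\tau_{\lambda_1-1,\ldots,\lambda_i-1,\mu,\lambda_{i+1},\ldots,\lambda_k}(t;c_1,\ldots,c_i,d,c_{i+1},\ldots,c_k)$, where $1\le i\le k$ and $\lambda_i>\mu\ge\lambda_{i+1}$;
\item $\tau_{\lambda_1-1,\ldots,\lambda_k-1}(t;c_1,\ldots,c_k)$.
\end{itemize}
Here $d$ is an arbitrary sequence of constants, and zero parts are deleted together with their constants. For a solution, any presentation $\tau_n=\tau_\lambda(t;c)$ may be used.
\end{theorem}
{\bf Proof.} Part (a) is Proposition \ref{P}(a).

(b) Under either condition, all $\tau_n$ are KP tau-functions. Given $m>\ell$, append zero parts so that $\tau_n=W_{V_n}$ and $\dim V_n=\dim V_\ell+n-\ell$ for $\ell\le n\le m$, with $V_\ell\neq0$. By Proposition \ref{P}(b), the equations $\langle\tau_{n+1},\tau_n\rangle_1=0$ give $V_\ell\subset\cdots\subset V_m$, and this gives $\langle\tau_m,\tau_\ell\rangle_{m-\ell}=0$. So only the equations between neighbours need to be considered.

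Let $\tau_n=\tau_\lambda(t;c)$. Pad $\lambda$ with zeros to $N$ parts, where $N\geq1$ is so large that $\tau_{n+1}=W_U$ with $\dim U=N+1$. The equation $\langle\tau_{n+1},\tau_n\rangle_1=0$ means that $U\supset V(\lambda,c)$. Equivalently,
\[
U=V(\lambda,c)+\C\,s_M(t+d)
\]
for some $d$ and some $M\ge0$ different from all the degrees $\lambda_j+N-j$. Suppose that exactly $i$ of these degrees exceed $M$, and write $M=\mu+N-i$. The position of $M$ is then expressed by $\lambda_i>\mu\ge\lambda_{i+1}$, where $\lambda_0=\infty$ and $\lambda_{N+1}=0$. In particular $i\le k$. Listing the $N+1$ basis vectors of $U$ by decreasing degree, we see that $U=V(\lambda',c')$ with
\[
\lambda'=(\lambda_1-1,\ldots,\lambda_i-1,\mu,\lambda_{i+1},\ldots,\lambda_N),\qquad c'=(c_1,\ldots,c_i,d,c_{i+1},\ldots,c_N).
\]
Now delete the padding. The case $i=0$ is the first item of the list, and $1\le i\le k$ is the second. The third is the special case $i=k$, $\mu=0$. Conversely, each item is the Wronskian of such a space $U\supset V(\lambda,c)$, and so satisfies the equation.\hfill$\square$

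\section{Polynomial solutions of $n$-KdV}
\label{S5}
Fix $n\ge2$. A tau-function of the $n$-KdV hierarchy is a non-zero $\tau$ with $\langle\tau,\tau\rangle_{jn}=0$ for all $j\ge0$. Following \cite{KL1}, call $\lambda$ {\it $n$-periodic} if the set $\{\lambda_i-i+1\mid i\ge1\}$, where $\lambda_i=0$ for $i>k$, is stable under subtraction of $n$. In terms of $V(\lambda,c)$, this says that whenever a degree $M\ge n$ occurs in it, so does $M-n$.

\begin{theorem}[\cite{KL1}, Theorem 19]
\label{kdv}
Up to constant factors, the polynomial tau-functions of the $n$-KdV hierarchy are exactly the $\tau_\lambda(t;c)$ for which $\lambda$ is $n$-periodic and $c_i$ depends only on the residue of $\lambda_i-i+1$ modulo $n$.
\end{theorem}
{\bf Proof.} By Proposition \ref{P}(a) we may assume that $\tau=W_V$. Appending $m$ zero parts replaces $V$ by $\{q\in H\mid\ptl^mq\in V\}$ and preserves the Wronskian. So, by Proposition \ref{P}(b), $\langle\tau,\tau\rangle_m=0$ if and only if $\ptl^mV\subset V$. The $n$-KdV equations therefore say that $\ptl^nV\subset V$.

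The spaces $V(\lambda,c)$ in the statement have this property, because $\ptl^ns_M(t+d)=s_{M-n}(t+d)$. Conversely, let $\ptl^nV\subset V$. For each residue class modulo $n$ that contains a degree of $V$, choose $s_M(t+d)\in V$ with $M$ maximal in that class. The elements $s_{M-jn}(t+d)$, $0\le jn\le M$, lie in $V$ and realize every degree of $V$ exactly once. They form a basis of the required kind.\hfill$\square$

\medskip
If $\lambda$ has no zero parts, then $0$ is not a degree of $V$, and so no multiple of $n$ is. Hence at most $n-1$ sequences of constants appear.

\section{The Lax type formulation of MKP}
\label{S6}
We now work over $R=\C[[t_1,t_2,\ldots]]$ and take the $\tau_k$ to be invertible in $R$. Polynomial solutions are included after a translation of $t$. The residue in (\ref{MKP}) converges in $\C[[t,y]]$, since $s_j$ has weight $j$ when $t_i$ has weight $i$. Write $\ptl_j=\ptl/\ptl t_j$. For a pseudodifferential operator $P\in R((\ptl^{-1}))$, let $P_+$ be its part in ${\cal D}=R[\ptl]$, and let $P_-=P-P_+$.

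\medskip\noindent
{\bf The second formulation of the MKP hierarchy} \cite{D}{\bf :}\\
{\it The unknowns are $L_0=\ptl+u_1\ptl^{-1}+u_2\ptl^{-2}+\cdots$ and $v_k\in R$, $k\in\Z$. Define $L_k$ by $L_{k+1}(\ptl+v_k)=(\ptl+v_k)L_k$, and put $B_{k,j}=(L_k^j)_+$. The equations are}
\begin{equation}
\label{Lax}
\ptl_j(L_0)=[B_{0,j},L_0],\qquad \ptl_j(v_k)=B_{k+1,j}(\ptl+v_k)-(\ptl+v_k)B_{k,j}.
\end{equation}

Pseudodifferential operators act on ${\cal M}=R((z^{-1}))e^{t\cdot z}$, and $P\mapsto Pe^{t\cdot z}$ is a bijection onto ${\cal M}$ that preserves order and leading coefficient. So if $w\in{\cal M}$ is monic of order $k$, then an operator is determined by its value on $w$. Moreover, every element of ${\cal M}$ is congruent modulo ${\cal D}w$ to an element of order less than $k$. To a sequence $(\tau_k)$ one attaches
\begin{equation}
\label{wave}
w_k=z^k\frac{\tau_k(t-[z^{-1}])}{\tau_k(t)}e^{t\cdot z},\qquad
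w_k^-=z^{-k}\frac{\tau_k(t+[z^{-1}])}{\tau_k(t)}e^{-t\cdot z}.
\end{equation}

\begin{theorem}[\cite{KL1}, Theorem 3]
\label{equiv}
If $(\tau_k)$ solves (\ref{MKP}), then the operator $L_0$ with $L_0w_0=zw_0$ and the functions $v_k=\ptl\log(\tau_k/\tau_{k+1})$ solve (\ref{Lax}). Every solution of (\ref{Lax}) is obtained in this way.
\end{theorem}

The proof in \cite{KL1} quotes a residue lemma for adjoint operators, a result of Shiota \cite{Sh}, and the formula recovering $\tau$ from the wave function. The proof below quotes nothing and needs no adjoint operators. In outline, Steps 1--4 follow the standard KP theory \cite{DJKM}, \cite{Dbook}, \cite{Sh}. Equation (\ref{Fay}) is the differential Fay identity, whose equivalence with the linear problem and with KP is due to Takasaki and Takebe \cite{TT}, see also \cite{T}.

\medskip\noindent
{\bf Proof.} We compare both formulations with the linear problem
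\begin{equation}
\label{lin}
w_k\in{\cal M}\mbox{ is monic of order }k,\qquad w_{k+1}\in{\cal D}w_k,\qquad\ptl_jw_k\in{\cal D}w_k .
\end{equation}
We use twice that a family $r_j\in R$ with $\ptl_ir_j=\ptl_jr_i$ is a gradient, namely that of $\sum_j\int_0^1t_jr_j(st)\,ds$.

\medskip\noindent
{\it Step 1: (\ref{MKP}) implies (\ref{lin}).} Let ${\cal N}$ be the set of $u\in{\cal M}$ with $\Res u(t,z)w^-_k(y,z)dz=0$. It is an $R$-module, is stable under all $\ptl_j$, and contains $w_k$ and $w_{k+1}$. It contains no non-zero element of order less than $k$. Indeed, a power of $\ptl$ would turn such an element into one of order exactly $k-1$, and for that one the residue at $y=t$ is its leading coefficient. Hence ${\cal N}={\cal D}w_k$, and (\ref{lin}) follows.

\medskip\noindent
{\it Step 2: (\ref{lin}) implies (\ref{Lax}).} Comparing orders, we have $w_{k+1}=(\ptl+v_k)w_k$ for some $v_k\in R$. If the $w_k$ are given by (\ref{wave}), the coefficient of $z^k$ shows that $v_k=\ptl\log(\tau_k/\tau_{k+1})$. Define $L_k=\ptl+O(\ptl^{-1})$ by $L_kw_k=zw_k$. Then $L_{k+1}(\ptl+v_k)=(\ptl+v_k)L_k$, as both sides agree on $w_k$. The element $\ptl_jw_k-L_k^jw_k=\ptl_jw_k-z^jw_k$ has order less than $k$, so (\ref{lin}) forces $\ptl_jw_k=B_{k,j}w_k$. Applying $\ptl_j$ to $L_0w_0=zw_0$ and to $w_{k+1}=(\ptl+v_k)w_k$ now gives (\ref{Lax}).

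\medskip\noindent
{\it Step 3: every solution of (\ref{Lax}) comes from a solution of (\ref{lin}).} Let $A_j=(L_0^j)_-$. Then $\ptl_i(L_0^j)=-[A_i,L_0^j]$, whence
\[
\ptl_i(A_j)-\ptl_j(A_i)=\big([B_{0,i},B_{0,j}]-[A_i,A_j]\big)_-=-[A_i,A_j].
\]
So the maps $\nabla_jP=\ptl_j(P)+A_jP$ commute. Suppose that $\nabla_jP=r_j\ptl^{-m}+O(\ptl^{-m-1})$ for all $j$, as is true for $P=1$ and $m=1$. Commutativity gives $\ptl_ir_j=\ptl_jr_i$, so $r_j=\ptl_jr$ for some $r$, and $P-r\ptl^{-m}$ has the same property with $m+1$ in place of $m$. In the limit we get $P=1+O(\ptl^{-1})$ with all $\nabla_jP=0$.

For $j=1$ this reads $L_0P=P\ptl$. Thus $w_0=Pe^{t\cdot z}$ satisfies $L_0w_0=zw_0$ and $\ptl_jw_0=(L_0^j-A_j)w_0=B_{0,j}w_0$. Define the other $w_k$ by $w_{k+1}=(\ptl+v_k)w_k$, using that $\ptl+v_k$ is invertible on ${\cal M}$. The second equation of (\ref{Lax}) says that
\[
(\ptl_j-B_{k+1,j})(\ptl+v_k)=(\ptl+v_k)(\ptl_j-B_{k,j})
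\]
on ${\cal M}$. Hence $\ptl_jw_k=B_{k,j}w_k$ for all $k$.

\medskip\noindent
{\it Step 4: every solution of (\ref{lin}) has the form (\ref{wave}).} Write $w_k=z^kp(t,z^{-1})e^{t\cdot z}$. The space ${\cal D}w_k$ is stable under all $\ptl_j$. By Taylor's formula it therefore contains the coefficients of all powers of $a$ in $w_k(t\pm[a],z)$. Those of
\[
w_k(t-[a],z)=z^k(1-az)\,p(t-[a],z^{-1})\,e^{t\cdot z}
\]
have order at most $k+1$, so $w_k(t-[a],z)=(\beta-a\ptl)w_k$ with $\beta\in R[[a]]$. Put $b=z^{-1}$ and $h(b)=\ptl\log p(t,b)$. The relation becomes
\[
(b-a)\,\frac{p(t-[a],b)}{p(t,b)}=b\beta-a-ab\,h(b).
\]
Setting $b=a$ gives $\beta=1+ah(a)$, and so
\begin{equation}
\label{Fay}
\frac{p(t-[a],b)}{p(t,b)}=1-ab\,\frac{h(a)-h(b)}{a-b}\, .
\end{equation}
This is symmetric in $a$ and $b$. With $f(a)=\log p(t,a)$ and $X(a)=\sum_ja^j\ptl_j/j$, the symmetry reads $(e^{-X(a)}-1)f(b)=(e^{-X(b)}-1)f(a)$.

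Factor $e^{-X(a)}-1=X(a)Y(a)$, where $Y(a)=-1+\frac12X(a)-\cdots$ is invertible, and let $g(a)=Y(a)^{-1}f(a)=\sum_{j\ge1}g_ja^j/j$. Then $X(a)g(b)=X(b)g(a)$, that is, $\ptl_ig_j=\ptl_jg_i$. So $g(a)=X(a)F$ for some $F\in R$, and $f(a)=F(t-[a])-F(t)$. Take $\tau_k=e^F$.

\medskip\noindent
{\it Step 5: (\ref{lin}) and (\ref{wave}) imply (\ref{MKP}).} Consider the $R$-linear function $\varphi(u)=\Res u(t,z)w^-_\ell(t,z)dz$ on ${\cal M}$. Expand $w_\ell(t+[a],z)=\sum_{m\geq 0}a^mw_{\ell,m}$. Each $w_{\ell,m}$ lies in ${\cal D}w_\ell$ and is monic of order $\ell+m$, so these elements form an $R$-basis of ${\cal D}w_\ell$. With $G(b)=\tau_\ell(t+[a]-[b])\,\tau_\ell(t+[b])$ we have
\[
\tau_\ell(t+[a])\,\tau_\ell(t)\sum_ma^m\varphi(w_{\ell,m})=\Res\sum_ma^mz^mG(z^{-1})dz=\frac{G(a)-G(0)}{a}=0 .
\]
Thus $\varphi$ vanishes on ${\cal D}w_\ell$. For $k\ge\ell$ this space contains $w_k$ and all its partial derivatives in $t$. So $\Res w_k(t,z)w_\ell^-(y,z)dz$ vanishes at $t=y$ together with all its $t$-derivatives. It is therefore zero, which is (\ref{MKP}).

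Steps 1 and 2 prove the first assertion of the theorem, and Steps 3--5 prove the second.\hfill$\square$

\begin{thebibliography}{FMPZ}
\bibitem[DJKM]{DJKM} E. Date, M. Jimbo, M. Kashiwara, T. Miwa, Transformation groups for soliton equations, in: Nonlinear integrable systems -- classical theory and quantum theory, World Scientific, 1983, 39--119.

\bibitem[D1]{D} L.A. Dickey, Modified KP and discrete KP, Lett. Math. Phys. 48 (1999), 277--289.

\bibitem[D2]{Dbook} L.A. Dickey, Soliton equations and Hamiltonian systems, 2nd ed., World Scientific, 2003.

\bibitem[FMPZ]{FMPZ} G. Falqui, F. Magri, M. Pedroni, J.P. Zubelli, An elementary approach to the polynomial $\tau$-functions of the KP hierarchy, Theor. Math. Phys. 122 (2000), 17--28.

\bibitem[FN]{FN} N.C. Freeman, J.J.C. Nimmo, Soliton solutions of the Korteweg--de Vries and Kadomtsev--Petviashvili equations: the Wronskian technique, Phys. Lett. A 95 (1983), 1--3.

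\bibitem[HL]{HL} G.F. Helminck, J.W. van de Leur, Geometric B\"acklund--Darboux transformations for the KP hierarchy, Publ. RIMS 37 (2001), 479--519.

\bibitem[JM]{JM} M. Jimbo, T. Miwa, Solitons and infinite dimensional Lie algebras, Publ. RIMS 19 (1983), 943--1001.

\bibitem[KL1]{KL1} V.G. Kac, J.W. van de Leur, Equivalence of formulations of the MKP hierarchy and its polynomial tau-functions, Jpn. J. Math. 13 (2018), 235--271; arXiv:1801.02845.

\bibitem[KL2]{KL2} V.G. Kac, J.W. van de Leur, Polynomial tau-functions for the multicomponent KP hierarchy, Publ. RIMS 58 (2022), 1--19; arXiv:1901.07763.

\bibitem[KL3]{KL3} V.G. Kac, J.W. van de Leur, The generalized Giambelli formula and polynomial KP and CKP tau-functions, arXiv:2211.17197.

\bibitem[KP]{KP} V.G. Kac, D.H. Peterson, Lectures on the infinite wedge representation and the MKP hierarchy, S\'em. Math. Sup. 102, Presses Univ. Montr\'eal, 1986, 141--184.

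\bibitem[KRL]{KRL} V.G. Kac, N. Rozhkovskaya, J.W. van de Leur, Polynomial tau-functions of the KP, BKP, and the $s$-component KP hierarchies, J. Math. Phys. 62 (2021); arXiv:2005.02665.

\bibitem[OSTT]{OSTT} Y. Ohta, J. Satsuma, D. Takahashi, T. Tokihiro, An elementary introduction to Sato theory, Progr. Theor. Phys. Suppl. 94 (1988), 210--241.

\bibitem[S]{S} M. Sato, Soliton equations as dynamical systems on infinite dimensional Grassmann manifolds, RIMS Kokyuroku 439 (1981), 30--46.

\bibitem[Sh]{Sh} T. Shiota, Characterization of Jacobian varieties in terms of soliton equations, Invent. Math. 83 (1986), 333--382.

\bibitem[T]{T} K. Takasaki, Differential Fay identities and auxiliary linear problem of integrable hierarchies, arXiv:0710.5356.

\bibitem[TT]{TT} K. Takasaki, T. Takebe, Integrable hierarchies and dispersionless limit, Rev. Math. Phys. 7 (1995), 743--808, Appendix B.
\end{thebibliography}
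\end{document}
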